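\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tor}{Tor}

\title{Bounded sets that tile and pack with many lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1,\dots,L_n$ be full-rank lattices in $\RR^d$ whose sum is direct. We construct a bounded measurable set that tiles with every $L_i$ of least volume and packs with all the others. In particular, any finite number of lattices with equal volumes and a direct sum have a common fundamental domain that is both bounded and measurable. Apart from one necessary exception, directness is needed only modulo the intersection of the lattices, and every pair of lattices is covered.

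In the other direction, directness of the dual lattices, which is known to give a measurable common fundamental domain, does not give a bounded measurable one. Three pairwise incommensurable rotations of $\ZZ^2$ have a bounded measurable common fundamental domain if and only if their sum is direct.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattices and their fundamental domains}
All lattices in this paper have full rank, so they are the groups $L=A\ZZ^d$ with $A$ invertible. We write $\vol L=|\det A|$ and $L^*=A^{-\top}\ZZ^d$. A \emph{fundamental domain} of $L$ is a set that meets each coset of $L$ once. For measurable sets we allow a null set of exceptions.

A sum $L_1+\dots+L_n$ is \emph{direct} if $l_1+\dots+l_n=0$, with $l_i\in L_i$, forces every $l_i$ to be $0$. The \emph{rank} of such a sum is its rank as an abelian group, which may exceed $d$.

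\subsection{Tilings and packings}
Put $\tau_af(x)=f(x-a)$ and $\pi_Lf(x)=\sum_{l\in L}f(x+l)$. A measurable set $F$ \emph{tiles} with $L$ if $\pi_L\one_F=1$ almost everywhere, and \emph{packs} with $L$ if $\pi_L\one_F\le1$ almost everywhere. Let $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-\langle\xi,x\rangle)\,dx$. For integrable $f$, the function $\pi_Lf$ is constant exactly when $\widehat f$ vanishes on $L^*\setminus\{0\}$.

\subsection{Common fundamental domains}
Steinhaus asked for a set that is a fundamental domain of every rotation of $\ZZ^2$. Such a set exists \cite{JM}. It is not known whether it can be measurable \cite{KW}, but it cannot be both measurable and bounded \cite{Beck}.

Kolountzakis \cite{K97} studied finitely many lattices $L_1,\dots,L_n$ of equal volume. He found three with no common fundamental domain, and proved two existence theorems.
\begin{itemize}
\item[(A)] If $L_1^*+\dots+L_n^*$ is direct, there is a measurable common fundamental domain, in general unbounded.
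\item[(B)] If $L_1+\dots+L_n$ is direct, there is a bounded common fundamental domain, in general not measurable.
\end{itemize}

Two lattices need no such hypothesis. For $\vol L\le\vol M$, Han and Wang \cite{HW} found a measurable set that tiles with $L$ and packs with $M$. Grepstad, Kolountzakis and Spyridakis \cite{GKS} showed that it can be bounded, even a finite union of polytopes, when $\vol L<\vol M$. Caragea, Kolountzakis and Pfander \cite{CKP} determined when a neighborhood of the tile can pack as well. For equal volumes a bounded measurable set was obtained by Grepstad and Kolountzakis \cite{GK} (see also \cite{EGKL}) and by Spyridakis \cite{Spy}.

Loukaki and Spyridakis \cite{LS} ask about bounded measurable common fundamental domains for three lattices, and settle the case in which their sum is discrete. The natural question for a general family is whether the hypothesis of (A), or that of (B), gives boundedness and measurability together. We show that the first does not and the second does.

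\subsection{Families with no bounded measurable common fundamental domain}
We identify $\RR^2$ with the complex plane.

\begin{theorem}\label{No}
The following families of lattices of equal volume have no bounded measurable common fundamental domain.
\begin{itemize}
\item[(a)] The lattices $z_0\ZZ[i]$, $z_1\ZZ[i]$, $z_2\ZZ[i]$, whenever $z_0,z_1,z_2$ have modulus $1$, are linearly dependent over $\QQ(i)$, and no two of them have their ratio in $\QQ(i)$.
\item[(b)] A certain family of nine lattices in $\RR^8$ whose duals have a direct sum.
\item[(c)] A certain family of three lattices in $\RR^2$ whose intersection has rank $1$ and whose sum is direct modulo this intersection.
\end{itemize}
\end{theorem}

Part (a) applies to the cube roots of unity. So the rotations of $\ZZ^2$ by $0^\circ$, $30^\circ$ and $60^\circ$ already exclude a bounded measurable Steinhaus set. The family in (b) has a measurable common fundamental domain by (A).

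\subsection{Tiling with some lattices, packing with the rest}
Our main result is the following.

\begin{theorem}\label{Main}
Let $L_1,\dots,L_n$ be lattices in $\RR^d$ and $H=L_1\cap\dots\cap L_n$. Assume that the sum of the groups $L_i/H$ is direct. If $H$ has rank $d-1$, assume also that at most two of the lattices have the least volume. Then there is a bounded measurable set that tiles with every $L_i$ of least volume and packs with every other $L_i$.
\end{theorem}

Both assumptions are automatic for $n=2$, so the theorem contains the existence of a bounded tile in \cite{GKS} and in \cite{GK,Spy}. Neither assumption can be dropped, by Theorem \ref{No}(a) and (c). The second is also automatic when $H=\{0\}$, since in $\RR$ lattices of equal volume coincide. Together with Theorem \ref{No}(a) this gives:

\begin{corollary}
Finitely many lattices with equal volumes and a direct sum have a bounded measurable common fundamental domain. Three pairwise incommensurable rotations of $\ZZ^2$ have one if and only if their sum is direct.
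\end{corollary}

The first statement applies to almost every finite family of rotations of $\ZZ^d$, $d\ge2$. Unlike that of \cite{GKS}, our construction does not produce polytopes. It also gives no explicit bound on the diameter.

Theorem \ref{No} is proved in \S\ref{SecNo} and Theorem \ref{Main} in \S\ref{SecMain}.

\section{No bounded common fundamental domain for dependent lattices}\label{SecNo}

\subsection{An obstruction for integer-valued functions}
Parts (a) and (b) come from the next proposition. Its proof starts from an idea familiar in the Steinhaus problem \cite{KW}: clustered zeros of $\widehat f$ force its gradient to be small. We then show, by an argument in the spirit of the Balian--Low theorem, that the gradient cannot be that small if $f$ takes integer values.

\begin{proposition}\label{Obs}
Let $L_0,\dots,L_k$ be lattices in $\RR^d$ with $L_0^*\cap L_1^*=\{0\}$. Suppose that $L_0+L_1$ and $\Gamma=L_0+\dots+L_k$ both have rank $d+2$. For a homomorphism $\chi:\Gamma\to\RR$ define $\chi_j\in\RR^d$ by $\chi(l)=\langle\chi_j,l\rangle$ for $l\in L_j$. Assume that $\chi_1,\dots,\chi_k$ span $\RR^d$ whenever $\chi\ne0$ and $\chi_0=0$.

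Then no bounded, measurable, compactly supported $f:\RR^d\to\ZZ$ with $\int f\neq0$ has all the functions $\pi_{L_j}f$ constant.
\end{proposition}

\begin{proof}
Suppose that $f$ exists. Choose $N$ with $\Gamma\subseteq\Gamma'=\frac1N(L_0+L_1)$, and put $M=\Gamma'\cap\QQ L_0$ and $L=\Gamma'\cap\QQ L_1$. Then $L+M=\Gamma'$, $L^*\cap M^*=\{0\}$, and $\pi_Lf$, $\pi_Mf$ are constant. The group $H=L\cap M$ has rank $d-2$, and its real span contains no other point of $L$ or of $M$.

After a linear change of variable, $M=\ZZ^d$ and $H=\{0\}^2\times\ZZ^{d-2}$. A bar will denote projection to the first two coordinates. Then $\bar L$ is a planar lattice with the same volume as $L$.

For $\lambda\in L^*\setminus\{0\}$ let $\mu=\mu(\lambda)$ be a nearest point of $\ZZ^d$, and put $\xi=\lambda-\mu$ and $\delta=|\xi|$. We have $\xi\in\RR^2\times\{0\}$ and $0<\delta<1$, and each $\mu$ arises from boundedly many $\lambda$. Write $u^\sharp(\mu)$ for the maximum of $|u|$ on a ball of large fixed radius around $\mu$. If $u$ is a derivative of the Fourier transform of a compactly supported $L^2$ function, Sobolev's inequality gives $\sum_{\mu\in\ZZ^d}u^\sharp(\mu)^2<\infty$.

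\emph{Step 1: the gradient is small.} As $\xi\perp H$, the formula $\chi(l+m)=\langle\xi,l\rangle$, for $l\in L$, $m\in M$, defines a homomorphism on $\Gamma'$ with $\chi_0=0$ and $\chi_1=\xi$. The number
\[
\langle\mu,l+m\rangle+\chi(l+m)=\langle\lambda,l\rangle+\langle\mu,m\rangle
\]
is an integer, so $\mu+\chi_j\in L_j^*$. Hence, except for finitely many $\lambda$, $\widehat f$ vanishes at all the points $\mu+\chi_j$, $0\le j\le k$.

The $\chi_j$ depend linearly on $\xi$. By the spanning hypothesis and compactness, $|\chi_j|\le C\delta$ and $\delta|y|\le C\max_j|\langle y,\chi_j\rangle|$ for all vectors $y$. Taylor's formula gives $|\nabla\widehat f(\mu)|\le C\delta\,(\nabla^2\widehat f)^\sharp(\mu)$, and therefore
\begin{equation}\label{grad}
\sum_{\lambda\ne0}\delta^{-2}|\nabla\widehat f(\mu)|^2<\infty .
\end{equation}

\emph{Step 2: a potential.} Replace $f$ by $\pi_Hf$ and work on $\RR^2\times\TT^{d-2}$, viewing functions on $\RR^2$ as functions on this group. Periodizations now run over $L/H$ and $M/H$. Let $Q=[0,1)^2$, $c=1/\vol L$, and $\kappa=\int f=\pi_Mf\in\ZZ\setminus\{0\}$. Since $\pi_M(f-\kappa\one_Q)=0$, we can write
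\[
f-\kappa\one_Q=\sum_{s=1,2}(1-\tau_{e_s})b_s
\]
with $b_s$ bounded, compactly supported and integer-valued.

Choose $\rho\in C_c^\infty(\RR^2)$ with $\pi_{\bar L}\rho=c$, so that $\int\rho=1$. Choose a compactly supported vector field $V$ on $\RR^2$ with $\operatorname{div}V=\delta_0-\rho$, by cutting off $x/(2\pi|x|^2)$ and adding a smooth field. The bounded functions
\[
v_1(x)=\int_0^1V_1(x-te_2)\,dt,\qquad v_2(x)=\int_0^1V_2(x-te_1)\,dt
\]
satisfy $\one_Q-\one_Q*\rho=\sum_s(1-\tau_{e_s})v_s$. Thus
\[
g:=f-\kappa\one_Q*\rho=\sum_s(1-\tau_{e_s})\beta_s,\qquad \beta_s=b_s+\kappa v_s,
\]
and $\pi_Lg=0$. Differentiating the Fourier transform gives $\partial_s\widehat g(\mu)=2\pi i\,\widehat\beta_s(\mu)$.

The transform of $\one_Q*\rho$ is supported on $\RR^2\times\{0\}$. There, for $\mu\neq0$, we have $\widehat{\one_Q}(\mu)=0$ and $\widehat\rho(\lambda)=0$, so its gradient at $\mu$ is $O(\delta\,(\nabla\widehat\rho)^\sharp(\mu))$. Also $|\widehat\beta_s(\lambda)-\widehat\beta_s(\mu)|\le\delta\,(\nabla\widehat\beta_s)^\sharp(\mu)$. With \eqref{grad} these bounds give
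\begin{equation}\label{beta}
\sum_{\lambda\ne0}\delta^{-2}|\widehat\beta_s(\lambda)|^2<\infty,\qquad s=1,2.
\end{equation}

The functions $\alpha_s=\pi_L\beta_s$ have Fourier coefficients $c\widehat\beta_s(\lambda)$ and satisfy $\sum_s(1-\tau_{e_s})\alpha_s=0$. So for $\lambda\ne0$ their pair of coefficients is a multiple of $\bigl(1-e(-\lambda_2),\,e(-\lambda_1)-1\bigr)$, a vector of length at least $4\delta$. By \eqref{beta} the multipliers are square summable. Hence there is a real, $L$-periodic, locally square integrable $h$ with
\[
\alpha_1=(1-\tau_{e_2})h+\text{const},\qquad \alpha_2=-(1-\tau_{e_1})h+\text{const}.
\]

\emph{Step 3: reduction modulo $1$.} Let $W=\pi_{\bar L}V$ and $w=W_1\,dx_2-W_2\,dx_1$. Since the $b_s$ are integer-valued, $\alpha_s\equiv\kappa\,\pi_Lv_s\pmod 1$, which says that
\[
h(x)-h(x-e_s)\equiv\kappa\int_{[\bar x-e_s,\bar x]}w+\text{const}\pmod1,\qquad s=1,2.
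\]
Now $\operatorname{div}W=\sum_{l\in\bar L}\delta_l-c$. So the form $w+\frac c2(x_1\,dx_2-x_2\,dx_1)$ is closed on $\RR^2\setminus\bar L$ and has integer periods. It is therefore $du$ for some $u:\RR^2\setminus\bar L\to\TT$. Writing $x\wedge y=x_1y_2-x_2y_1$, we have modulo $1$
\begin{align*}
u(x)-u(x-e_s)&=\int_{[x-e_s,x]}w+\tfrac c2\,x\wedge e_s,\\
u(x)-u(x-l)&=-\tfrac c2\,x\wedge l+\text{const}\qquad(l\in\bar L).
\end{align*}
The second identity follows by differentiation, as $w$ is periodic. Consequently the unimodular function $U(x)=e(h(x)-\kappa u(\bar x))$ satisfies
\[
U(x)\overline{U(x-l-m)}=\gamma_{l,m}\,e\bigl(\tfrac{\kappa c}2\,\bar x\wedge(\bar l-\bar m)\bigr)\qquad(l\in L,\ m\in M)
\]
almost everywhere, with constants $|\gamma_{l,m}|=1$.

The group $L+M$ is not discrete, so we can let $l+m\to0$ through nonzero values. Then $|\bar l|\to\infty$, since otherwise a subsequence of the points $l+m$ would lie in one coset of $M$. Hence $|\bar l-\bar m|\to\infty$. Integrate the last identity over the unit cube. The left side tends to $1$ by continuity of translation, while the right side tends to $0$. This is a contradiction.
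\end{proof}

\subsection{Three rotations of the square lattice}
\begin{proof}[Proof of Theorem \ref{No}(a)]
We may assume that $z_0=1$ and $z_2=az_1+b$ with nonzero $a,b\in\QQ(i)$. The lattices $L_j=z_j\ZZ[i]$ are self-dual, $L_0\cap L_1=\{0\}$, and their sum has rank $4$. If $\chi\neq0$ and $\chi_0=0$, then $\chi_1\ne0$ and $\chi_2=\bar t\chi_1$, where $t=az_1/z_2$ and the bar is complex conjugation.

Suppose that $t$ is real. Then $t^2=|a|^2$ and $(1-t)^2=|b|^2$ are rational, so $t$ is rational and $z_2=b/(1-t)\in\QQ(i)$, which is excluded. So $\chi_1,\chi_2$ span the plane, and Proposition \ref{Obs} applies.
\end{proof}

\subsection{Lattices whose duals have a direct sum}
\begin{proof}[Proof of Theorem \ref{No}(b)]
We will project nine rational subspaces of $\RR^{10}$ along a suitable plane.

Consider $2$-forms $\omega_j=\phi_j\wedge\psi_j$ on $\RR^{10}$, $0\le j\le8$, and vectors $\alpha,\beta$ with all $q_j=\omega_j(\alpha,\beta)$ nonzero. Let $\Pi$ be the span of $\alpha,\beta$, let $N_j$ be the span of $\phi_j,\psi_j$, and let $K_j$ be the common kernel of $N_j$. Let $x_j,y_j$ be the basis of $N_j$ dual to $\alpha,\beta$, so that $\omega_j=q_j\,x_j\wedge y_j$. The forms $a_j=x_j-x_0$ and $b_j=y_j-y_0$ lie in the annihilator $\Pi^\perp$. We want four properties.
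\begin{itemize}
\item[(i)] $a_1,\dots,a_8$ is a basis of $\Pi^\perp$, and the map $T:a_j\mapsto b_j$ has eight distinct eigenvalues, none of them real.
\item[(ii)] If $\sum_j\sigma_j\wedge\omega_j=0$ for linear forms $\sigma_j$, then $\sigma_j\in N_j$ for all $j$.
\item[(iii)] The $\phi_j$, $\psi_j$ and $q_j$ are rational.
\item[(iv)] No nonzero rational $3$-form $\theta$ has $\theta(\cdot,\alpha,\beta)=0$.
\end{itemize}

Condition (i) is open, and it can be met because the $a_j,b_j$ can be prescribed. Condition (ii) says that a linear map has its largest possible rank, so it is Zariski open in the $\phi_j,\psi_j$. Here is an example that satisfies it.

Identify the linear forms with $E\oplus E$, where $E\subseteq\RR^6$ consists of the vectors with sum $0$. For $1\le a\le3<b\le6$ put $u_{ab}=e_a-e_b$ and $\omega_{ab}=(u_{ab},0)\wedge(0,u_{ab})$. A relation with $\sigma_{ab}=(s_{ab},s'_{ab})$ gives $\sum(s_{ab}\wedge u_{ab})\otimes u_{ab}=0$, and hence $\sum_bs_{ab}\wedge u_{ab}=0$ for each $a$. By Cartan's lemma $s_{ab}$ is a combination of $u_{a4},u_{a5},u_{a6}$. Likewise it is a combination of $u_{1b},u_{2b},u_{3b}$. So it is a multiple of $u_{ab}$, and so is $s'_{ab}$.

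We can therefore fix rational $\phi_j,\psi_j$ for which (ii) holds and (i) holds for some $\alpha,\beta$. By (i) the nine forms $\omega_j(\alpha,\cdot)=q_jy_j$ are independent. A small change of $\beta$ thus makes all $q_j$ rational. Moreover, the pairs $(\alpha,\beta)$ that satisfy (i) and have these values $q_j$ form a manifold $Y$, on which $(\alpha,\beta)\mapsto\alpha$ is an open map.

By Baire's theorem, (iv) holds at some point of $Y$ once we show the following: a $3$-form $\theta$ with $\theta(\cdot,\alpha,\beta)=0$ on a nonempty open subset of $Y$ is zero. At a point of that subset define $S:K_0\to K_0$ by $a_j(Sw)=b_j(w)$. It has the same eigenvalues as $T$. For $w\in K_0$ the vector $(-Sw,w)$ is tangent to $Y$, so
\[
\theta(v,\alpha,w)=\theta(v,Sw,\beta)\qquad(v,w\in K_0).
\]
The left side is skew in $v,w$. Hence the skew form $B(v,w)=\theta(v,w,\beta)$ satisfies $B(v,Sw)=B(Sv,w)$. Testing on the complex eigenvectors of $S$ gives $B=0$ (as in \cite{TZ}). It follows that $\theta(\cdot,\alpha,\cdot)=0$ on $K_0$, and then on all of $\RR^{10}=K_0\oplus\Pi$. This holds for an open set of $\alpha$, so $\theta=0$.

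Fix data with (i)--(iv), and let $L_j$ be the image of $K_j\cap\ZZ^{10}$ in $\RR^{10}/\Pi\cong\RR^8$. In a suitable normalization $\vol L_j$ is a rational multiple of $q_j$, so it is rational. Each element of $L_j^*\subseteq\Pi^\perp$ has the form
\[
\sigma-\sigma(\alpha)x_j-\sigma(\beta)y_j=q_j^{-1}(\sigma\wedge\omega_j)(\cdot,\alpha,\beta)
\]
with $\sigma$ rational. By (iv) and (ii), the sum of the $L_j^*$ is direct.

By (iv), $\Pi$ contains no nonzero rational vector. By (i), $N_0\cap N_1=\{0\}$. So $L_0+L_1$ and $\sum L_j$ have rank $10$. A homomorphism with $\chi_0=0$ is given by a form $sx_0+ty_0$, and then $\chi_j=-(s+tT)a_j$. These vectors span $\Pi^\perp$ unless $s=t=0$. Thus Proposition \ref{Obs} applies to the $L_j$.

Finally pass to sublattices of equal volume. Their duals still have a direct sum, and a bounded measurable common fundamental domain $F$ for them would make every $\pi_{L_j}\one_F$ constant.
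\end{proof}

\subsection{An intersection of rank $d-1$}
\begin{proof}[Proof of Theorem \ref{No}(c)]
Let $1,\theta_1,\theta_2,\theta_3$ be rationally independent. Let $L_1$ be generated by $(2,\theta_1)$ and $(0,\frac12)$, and let $L_j$, $j=2,3$, be generated by $(1,\theta_j)$ and $(0,1)$. The volumes are $1$, and the sum is direct modulo the intersection $\{0\}\times\ZZ$.

Suppose that a bounded measurable $F\subseteq\{x_1\ge0\}$ tiles with all three. For $t\in[0,1)$ and integers $a\ge0$ put $f_a(y)=\sum_{b\in\ZZ}\one_F(t+a,y+b)$ and $g_a(y)=f_a(y)+f_a(y+\frac12)$, where $y\in\TT$. For almost every $t$,
\[
\sum_af_a(y+a\theta_j)=1\quad(j=2,3),\qquad
\sum_{a\text{ even}}g_a(y+\lfloor\tfrac a2\rfloor\theta_1)=\sum_{a\text{ odd}}g_a(y+\lfloor\tfrac a2\rfloor\theta_1)=1 .
\]
By telescoping, the integer-valued functions
\[
\sum_a\sum_{0\le b<a}f_a(y+b\theta_2+(a-b)\theta_3),\qquad
\sum_a\sum_{0\le b<\lfloor a/2\rfloor}g_a(y+b\theta_1+(a-2b)\theta_2)
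\]
are invariant under the irrational rotations by $\theta_2-\theta_3$ and by $\theta_1-2\theta_2$ respectively. So they are constant. But their integrals differ by $\sum_{a\text{ odd}}\int f_a=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

We may assume $n\ge2$. We work in $G=\RR^d/H\cong\RR^r\times\TT^{d-r}$, since a bounded measurable subset of $G$ lifts to one of $\RR^d$. From now on $L_i$ stands for $L_i/H$, the product of $\ZZ^r$ and a finite group, and $\pi_i=\pi_{L_i}$. Let $\Gamma=L_1\oplus\dots\oplus L_n$, and let $|x|$ be the norm of the $\RR^r$-component of $x$. Normalize the measure and the order of the lattices so that $V_i=\vol L_i$ equals $1$ for $i\le k$ and exceeds $1$ for $i>k$.

Call a coset of $L_i$ an \emph{$i$-line}. We need a bounded measurable set that meets each $i$-line exactly once if $i\le k$, and at most once if $i>k$. We discard $\Gamma$-invariant null sets without comment.

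The plan is as follows. We cover a bounded region by overlapping finite boxes, and distribute the lines among the boxes. If the share of each box looks random and satisfies certain exact counting conditions, a theorem of Keevash on designs solves the problem in that box. The counting conditions will come from an integer-valued tiling function. The route from real to integer to $\{0,1\}$-valued solutions is that of Marks and Unger \cite{MU} for equidecompositions. The signed cubes used throughout are the standard moves for integral designs \cite{GJ}.

\subsection{The fully commensurable case ($r=0$)}
Here the $L_i$ are finite and $L_1,\dots,L_k$ are the largest. Number the elements of each $L_i$ from $0$ to $|L_i|-1$. Let $E$ consist of the sums $l_1+\dots+l_n$ whose numbers add up to $0$ modulo $|L_1|$. If $P$ is a measurable fundamental domain of $\Gamma$, then $E+P$ is the required set.

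In the rest of the proof $r\ge1$, and by hypothesis $r\ge2$ or $k\le2$.

\subsection{Integer-valued tiling functions}
For $\mathbf l\in L_1\times\dots\times L_k$ put $\Delta_{\mathbf l}=\prod_{i\le k}(1-\tau_{l_i})$. Note that $\pi_i\Delta_{\mathbf l}=0$ for $i\le k$. Fix a finite generating set of each $L_i$, made of a basis of a free part and all the torsion elements.

\begin{lemma}\label{Int}
For every $C_0$ there is a $C$ with the following property. If $\varphi:G\to\RR$ is measurable, supported in $\{|x|\le C_0\}$, and $\pi_i\varphi=1$ for $i\le k$, then
\[
\varphi=f+g+\sum_{\mathbf e}\Delta_{\mathbf e}h_{\mathbf e},
\]
where $\mathbf e$ runs over the $k$-tuples of generators, $f$ is integer-valued, $|g|\le C$, $\pi_ig=0$ for $i\le k$, and all the functions are measurable and supported in $\{|x|\le C\}$.
\end{lemma}

We use two facts about free measure-preserving actions on a standard probability space $X$.

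(FM) For an action of $\ZZ^N$ and a Polish abelian group $A$, the cohomology $H^q(\ZZ^N,L^0(X,A))$ vanishes for $q\ge2$. Here $L^0$ denotes the measurable maps modulo null sets. This is due to Feldman and Moore \cite{FM}: the cohomology depends only on the orbit relation, which is hyperfinite.

(MU) For an action of $L_j$, suppose that measurable $a_e:X\to[0,1)$, indexed by the generators, have integer-valued divergence $\sum_e(1-\tau_e)a_e$. Then there are measurable integer-valued $a'_e$ with the same divergence, bounded by a constant that depends only on $L_j$.

For $\ZZ^r$ with $r\ge2$, (MU) is \cite[Lemma 5.4]{MU}, after rerouting diagonal edges. For $\ZZ$ one takes integer parts. If there is torsion, one rounds the induced flow on the quotient of $X$ by the torsion subgroup, puts the result on a measurable transversal, and corrects the divergence inside each finite orbit.

\begin{proof}[Proof of Lemma \ref{Int}]
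If the lemma failed, there would be a sequence of functions $\varphi$ for which no single $C$ works. We therefore treat a whole sequence at once.

Let $\cM$ be the group of compactly supported measurable maps $G\to\TT^\NN$. It is a module over the group ring $\cR=\ZZ[L_1\oplus\dots\oplus L_k]$. Let $I_i$ be the ideal generated by the $1-\tau_l$, $l\in L_i$, and put $J=I_1\cdots I_k$. Then $I_i\cM$ is the kernel of $\pi_i$. Put $\cK=\bigcap_{i\le k}I_i\cM$ and $\cK_{ij}=I_i\cM\cap I_j\cM$.

Call an element of $\cK$ \emph{liftable} if it is the reduction modulo $1$ of a uniformly bounded sequence of real functions with a common compact support, all killed by $\pi_1,\dots,\pi_k$. Define liftable elements of $\cK_{ij}$ in the same way, using only $\pi_i,\pi_j$. Our sequence reduces to an element of $\cK$. So it suffices to show that every element of $\cK$ is congruent to a liftable one modulo $J\cM$. For $k=1$ we have $\cK=J\cM$.

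\emph{Two lattices.} Let $u\in\cK_{ij}$ and write $u=\sum_e(1-\tau_e)b_e$ over the generators of $L_j$. Let $P$ be a bounded fundamental domain of $L_i$. Replacing $b_e$ by $\one_P\pi_ib_e$ changes $u$ by an element of $I_iI_j\cM$. Represent each coordinate of $\pi_ib_e$ by $a_e:G/L_i\to[0,1)$. The divergence is integer-valued since $\pi_iu=0$, and $L_j$ acts freely on $G/L_i$. With $a'_e$ from (MU), the real function $\sum_e(1-\tau_e)\bigl(\one_P(a_e-a'_e)\bigr)$ is killed by $\pi_i$ and $\pi_j$. So $u$ is congruent modulo $I_iI_j\cM$ to a liftable element of $\cK_{ij}$. This settles $k=2$.

\emph{Three or more lattices.} Now $r\ge2$. Put $L_S=\sum_{i\in S}L_i$. For any lattice $\Lambda$ in $G$, $\cM$ is an induced $\Lambda$-module. Its higher homology therefore vanishes, and $H_0(\Lambda,\cM)=L^0(G/\Lambda,\TT^\NN)$. Take $\Lambda$ to be one $L_i$, $i\in S$, plus the torsion subgroup of $L_S$. Then $L_S/\Lambda\cong\ZZ^N$, with $N=(|S|-1)r$, acts freely on $G/\Lambda$. By duality for $\ZZ^N$ and (FM),
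\begin{equation}\label{van}
H_q(L_S,\cM)\cong H^{N-q}\bigl(\ZZ^N,L^0(G/\Lambda,\TT^\NN)\bigr)=0\quad\text{if }q\le(|S|-1)r-2.
\end{equation}

The tensor product of the $k$ augmentation maps $\ZZ[L_i]\to\ZZ$ is a complex, and by the K\"unneth formula it gives an exact sequence
\[
0\to J\to\cC^0\to\cC^1\to\dots\to\cC^k\to0,\qquad \cC^s=\bigoplus_{|S|=s}\cR\Big/\sum_{i\in S}I_i .
\]
By Shapiro's lemma $\Tor_q^\cR(\cC^s,\cM)=\bigoplus_{|S|=s}H_q(L_S,\cM)$. Let $Y^s$ be the kernel of $\cC^s\to\cC^{s+1}$, so that $0\to Y^s\to\cC^s\to Y^{s+1}\to0$ is exact and $Y^1=\cR/J$.

The case $s=1$ gives $\cK/J\cM\cong\Tor_1(Y^2,\cM)$. For $s\ge3$ we have $\Tor_{s-1}(\cC^s,\cM)=0$ by \eqref{van}, so $\Tor_{s-1}(Y^s,\cM)=0$ by downward induction. The case $s=2$ now shows that $\cK/J\cM$ embeds in $\bigoplus_{i<j}H_1(L_i+L_j,\cM)$.

The quotient complex formed by the summands with $S\subseteq\{i,j\}$ gives in the same way $\cK_{ij}/I_iI_j\cM\cong H_1(L_i+L_j,\cM)$. By naturality our embedding is induced by the inclusions $\cK\subseteq\cK_{ij}$. Hence
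\begin{equation}\label{cap}
\bigcap_{i<j}I_iI_j\cM=J\cM .
\end{equation}

Let $t\le k$ be different from $i$ and $j$. The five-term exact sequence contains
\[
H_2\bigl(L_t,H_0(L_i+L_j,\cM)\bigr)\to H_0\bigl(L_t,H_1(L_i+L_j,\cM)\bigr)\to H_1(L_i+L_j+L_t,\cM),
\]
and both ends vanish by \eqref{van}. So the module $\cK_{ij}/I_iI_j\cM$ is equal to $I_t$ times itself.

Take $u\in\cK$. Using the last fact for each $t$, and then the two-lattice case, we find that $u$ is congruent modulo $I_iI_j\cM$ to a finite sum $u_{ij}$ of terms
\[
\prod_{t\ne i,j}(1-\tau_{e_t})\,u',\qquad e_t\in L_t,\quad u'\text{ liftable in }\cK_{ij}.
\]
Such a term is a liftable element of $\cK$, and it lies in $I_{i'}I_{j'}\cM$ for every pair $\{i',j'\}\ne\{i,j\}$. By \eqref{cap}, $u-\sum_{i<j}u_{ij}\in J\cM$.
\end{proof}

\subsection{Finite arrays}
An \emph{array} is a finite product $A_1\times\dots\times A_q$. A \emph{row} in direction $j$ is obtained by fixing all coordinates but the $j$-th.

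In a box $B=B_1\times\dots\times B_n$, the axis-parallel lines in direction $i$, or $i$-lines, form the array $\prod_{j\ne i}B_j$. So we can speak of rows of lines. A set $\cG$ of lines is \emph{balanced} if, in every sub-box obtained by fixing the coordinates outside a set $S$, the number of $i$-lines of $\cG$ is the same for all $i\in S$. It is \emph{$(\theta,\varepsilon,s)$-typical} if, for any $t\le s$ distinct rows of lines with the same direction $j$, the number of positions in $B_j$ at which all $t$ lines belong to $\cG$ is $(1\pm\varepsilon)\theta^t|B_j|$.

We quote three results.

(K) For each $n$ there is an $s$, and for each $\theta>0$ there are $\varepsilon>0$ and $m_0$, such that the following holds. If $m\ge m_0$, $m/2\le|B_i|\le2m$ for all $i$, and $\cG$ is balanced and $(\theta,\varepsilon,s)$-typical, then some subset of $B$ meets each line of $\cG$ exactly once and meets no other line. This is Keevash's theorem \cite[Theorem 1.7]{Ke1}, \cite[Theorem 2.4]{Ke2} for the complete $(n-1)$-graph on $n$ vertices.

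(N) Fix $n$ and let $\Delta\to\infty$. Consider an $n$-uniform hypergraph with $\Delta^{O(1)}$ edges and all degrees $(1+o(1))\Delta$, in which two vertices lie in at most one edge. Given $\Delta^{O(1)}$ vertex sets $U$, each of size at least $\Delta^{2/3}$, some matching covers all but $o(|U|)$ vertices of each $U$. This is \cite[Theorem 1.2]{EGJ} with the weights $|e\cap U|$.

(BF) Given finitely many vectors $a_j$ with $\|a_j\|_1\le t$ and reals $c_j$, one can round each $c_j$ up or down to an integer $c'_j$ so that $\|\sum(c_j-c'_j)a_j\|_\infty\le2t$. This is the Beck--Fiala theorem \cite{BF}.

We also need a way to correct row sums. Let $v,v'$ be points of an array $A$ that differ in every coordinate. Write $v^S$ for the point that agrees with $v'$ on $S$ and with $v$ elsewhere. Call disjoint sets $P,N\subseteq A$ \emph{$c$-rich} if, for every $v$, at least $c|A|$ choices of $v'$ have $v^S\in P$ for all odd $|S|$ and $v^S\in N$ for all even $|S|>0$, and the same holds with $P$ and $N$ interchanged.

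\begin{lemma}\label{Arr}
Fix $q\ge1$ and $c>0$, and let $m$ be large. Let $A=A_1\times\dots\times A_q$ with $cm\le|A_j|\le2m$, and let $P,N\subseteq A$ be $c$-rich. Let $y:A\to\ZZ$ have all its row sums at most $2m^{2/3}$ in absolute value. Then there are $P'\subseteq P$ and $N'\subseteq N$ such that $\one_{P'}-\one_{N'}$ has the same row sums as $y$, and $P'\cup N'$ has at most $m^{3/4}$ points in each row.
\end{lemma}

\begin{proof}
We first find an integer function with the row sums of $y$ and with $\ell^1$-norm $O(m^{2/3})$ on each row. Then we move its mass into $P$ and $N$.

Let $E_j$ be the averaging operator in direction $j$. The function $\bar y=y-\prod_j(1-E_j)y$ has the row sums of $y$, and $\bar y=O(m^{-1/3})$. Write $A_j=\{0,\dots,m_j-1\}$. Round $\bar y$ to an integer function $y'$ by (BF), controlling the sums over products of dyadic intervals and the row sums weighted by the sign of $\bar y$. Each point occurs in $O(\log^qm)$ of these sums. So $y'$ has norm $O(m^{2/3})$ on each row, and $\bar y-y'$ has sum $O(\log^{2q}m)$ on each orthant $\{v\ge\bt\}$.

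Put $b_0=\delta_0$ and $b_t=\delta_t-\delta_{t-1}$ for $t>0$. The tensor products $b_\bt$ form a basis of $\ZZ^A$, and the coefficient of $b_\bt$ in a function is its sum over $\{v\ge\bt\}$. Call $\bt$ \emph{degenerate} if it has a zero entry. For other $\bt$, the row sums of $b_\bt$ vanish. For degenerate $\bt$ the orthant is a union of rows, so the coefficient of $b_\bt$ in $y-y'$ is $O(\log^{2q}m)$.

Define $b'_\bt$ by replacing the factor $\delta_0$, in each position $j$ with $t_j=0$, by $\delta_a$ with $a\equiv t_1+\dots+t_q\pmod{m_j}$. Since $\delta_a=b_0+\dots+b_a$, the difference $b'_\bt-b_\bt$ is a sum of distinct $b_{\bt'}$, where $\bt$ arises from $\bt'$ by setting some nonzero entries to zero. Each $\bt'$ thus occurs for at most $2^q$ indices $\bt$. By induction on the number of nonzero entries, the $b'_\bt$ form a basis in which the degenerate coefficients of $y-y'$ are still $O(\log^{2q}m)$.

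Let $y''$ be the degenerate part of this expansion. A row in direction $j$ meets the support of only $O(1)$ degenerate $b'_\bt$. Indeed, the row determines the entries $t_{j'}$, $j'\ne j$, up to $O(1)$ choices, and if $t_j\ne0$ it also determines $t_1+\dots+t_q$ modulo some $m_{j'}$. So $y'+y''$ has the row sums of $y$ and norm $O(m^{2/3})$ on each row.

Split $y'+y''$ into units $\pm\delta_v$ without cancellation, and replace them one at a time by
\[
\pm\sum_{S\ne\emptyset}(-1)^{|S|+1}\delta_{v^S}.
\]
This preserves the row sums. We choose $v'$ uniformly among the choices for which the positive terms lie in $P$, the negative terms lie in $N$, and none of the points $v^S$ has been used in an earlier replacement. We stop if some row has $m^{3/4}$ used points. Until then the used points exclude $O(m^{q-1/4})$ choices, so at least $c|A|/2$ remain.

Fix a row in direction $j$ and a set $S\neq\emptyset$, and put $a=|S\setminus\{j\}|$. Only $O(m^{a+2/3})$ units can have $v^S$ in this row, and for each of them the conditional probability is $O(m^{-a})$. A step adds at most two points to the row. So the number $X$ of its used points satisfies $\mathbb Ee^X\le e^{O(m^{2/3})}$. By a union bound over the rows, with positive probability we never stop.
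\end{proof}

\subsection{Boxes and a fractional solution}
Let $D$ be large. Implied constants do not depend on $D$, and all $o(1)$ terms are uniform as $D\to\infty$. For $\gamma=l_1+\dots+l_n\in\Gamma$ put $\|\gamma\|=\max_iV_i^{-1/r}|l_i|$, and call this the distance from $x$ to $x+\gamma$. The sets $B_i=\{l\in L_i:\|l\|\le D\}$ all have size $(1+o(1))m$, where $m$ is the measure of $\{|x|\le D\}$. Put $\sigma=\sum_iV_i^{1/r}$ and $R=k(\sigma+3)D$.

A Borel graph of degree at most $\Delta$ has a Borel coloring with $\Delta+1$ colors and a Borel maximal independent set \cite{KST}. So there is a maximal measurable set $Z\subseteq\{|x|\le R\}$ whose points in a common $\Gamma$-orbit are at distance more than $D/2$. A ball of radius $O(D)$ contains $O(1)$ points of $Z$. The \emph{boxes}
\[
B(z)=z+B_1+\dots+B_n,\qquad z\in Z,
\]
cover $\{|x|\le R\}$, and their union $\Omega$ is bounded. Each line meets $O(1)$ boxes. Let $\cL_i(z)\cong\prod_{j\ne i}B_j$ be the array of $i$-lines that meet $B(z)$. We speak of the \emph{lines and rows of $z$}. To each line $v$ assign a \emph{home} $\zeta(v)\in Z$ within distance $D/2$ of some point of $v$.

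All choices below are made from finite sets and depend on finitely many measurable data. Taking the first admissible option makes them measurable.

A \emph{cube} is a function $\Delta_{\mathbf l}\delta_x$ whose $2^k$ corners all lie in $\Omega$. Its diameter is $O(D)$. Write $\varphi\sim\varphi'$ if $\varphi-\varphi'$ is a finite sum of functions $\Delta_{\mathbf l}h$, with $h$ real and measurable and $\Delta_{\mathbf l}\delta_x$ a cube whenever $h(x)\ne0$.

For $i\le k$ choose $\ell_i(x)\in L_i$ with $|k\ell_i(x)+x|=O(1)$, and put $\ell_S=\sum_{i\in S}\ell_i$. Then
\begin{equation}\label{contr}
|x+\ell_S(x)|\le(1-1/k)|x|+O(1)\qquad(\emptyset\ne S\subseteq\{1,\dots,k\}).
\end{equation}

Let $\varphi_0$ be the convolution of the normalized indicators of bounded fundamental domains of $L_1,\dots,L_n$ and of the set $\{|x|\le R-D\}$. Then $\pi_i\varphi_0=1/V_i$ for all $i$, and $0\le\varphi_0=O(1/m)$. Moreover $\varphi_0$ is supported in $\{|x|\le R\}$ and is at least a constant times $1/m$ on $\{|x|\le R-2D\}$.

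Subtracting $\varphi_0(x)\Delta_{\ell(x)}\delta_x$ at every $x$ with $|x|>C_0$ shrinks the support, by \eqref{contr}, if $C_0$ is a large constant. After finitely many repetitions the support lies in $\{|x|\le C_0\}$. Lemma \ref{Int} then gives
\[
\varphi_0\sim f+g,
\]
where $f$ is integer-valued, $\pi_if=1$ and $\pi_ig=0$ for $i\le k$, $g=O(1)$, and $f,g$ are supported in $\{|x|=O(1)\}$.

We spread $g$ out. Let $\mu_i$ be the probability measure on $L_i$ with weights proportional to $\max(D-|l|,0)$. At bounded distances its weights differ by $O(1/(mD))$, and $\pi_ig=0$, so $\mu_i*g=O(1/(mD))$ for $i\le k$. Hence
\[
g'=g-(\delta_0-\mu_1)*\dots*(\delta_0-\mu_k)*g
\]
satisfies $g'\sim g$ and $g'=O(1/(mD))$, and it is supported in $\{|x|\le R-2D\}$.

For a small constant $p>0$ put
\[
\varphi=\varphi_0-g'+\frac pm\sum_{z\in Z}\Delta_{\ell(z)}\one_{B(z)} .
\]
By \eqref{contr} and the choice of $R$, the sets $B(z)+\ell_S(z)$ with $S\ne\emptyset$ lie in $\{|x|\le R-2D\}$. They have bounded overlap. So $\varphi\sim f$, and we can fix $p$ so small that, for large $D$,
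\[
\varphi\ge\frac pm\sum_z\one_{B(z)},\qquad \pi_i\varphi=1\ \ (i\le k),\qquad \pi_i\varphi\le1-p\ \ (i>k).
\]

For $x\in\Omega$ choose $b(x)\in Z$ with $x\in B(b(x))$. Give each box the weight $p/m$ at each of its points, and give the rest of $\varphi(x)$ to the box of $b(x)$. This writes $\varphi=\sum_z\psi_z$, where $\psi_z$ is supported on $B(z)$ and $p/m\le\psi_z=O(1/m)$ there. For a line $v$ put $p_z(v)=\sum_{x\in v}\psi_z(x)$. On the lines of $z$ we have $p_z\ge(1-o(1))p$.

\subsection{Rounding to integers}
Regard $(\psi_z)$ as a function on the pairs $(z,x)$ with $x\in B(z)$. A \emph{move} is either $\delta_{(z,x)}-\delta_{(b(x),x)}$, or a cube with each corner $x'$ placed at $(b(x'),x')$. Since $\varphi\sim f$, the function $(\psi_z)$ is the sum of an integer function, namely $f(x)$ placed at $(b(x),x)$, and a real combination of moves. Attach each move to the first coordinate of one of its pairs. Finitely many moves are attached to each point of $Z$.

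For a row $\rho$ of $z$ and a point $z'\in Z$, consider the sum over all pairs $(z,x)$ such that $x$ lies on a line of $\rho$ with home $z'$. Each pair occurs in $n(n-1)$ of these sums, and each sum is affected by the moves attached to $O(1)$ points of $Z$. Round the coefficients of the moves by (BF), separately at each point of $Z$.

We obtain integer functions $f_z$ on $B(z)$. Their line sums $y_z(v)=\sum_{x\in v}f_z(x)$ satisfy
\begin{align}
\sum_zy_z(v)&=1&&\text{for every $i$-line $v$, $i\le k$},\label{one}\\
\sum_{v\in\rho,\ \zeta(v)=z'}\bigl(y_z(v)-p_z(v)\bigr)&=O(1)&&\text{for every row $\rho$ of $z$ and every $z'$}.\label{round}
\end{align}

\subsection{Distributing the lines}
We label the lines at random and then correct the labels by exchanges.

An \emph{exchange} is a triple $(i,z,z')$ such that some line of $\cL_i(z)$ has home $z'$, where we require $z\ne z'$ if $i\le k$. Its array is $A=\cL_i(z)\cap\cL_i(z')$. Each side of $A$ has size at least a constant times $m$. Indeed, a side is the set of points of some $L_j$ in two balls of radius $D$, and their intersection contains a point within $D/2$ of one center, hence a ball of radius $D/4$. The \emph{partner} of the exchange is $z'$ if $i\le k$, and an extra symbol $*$ if $i>k$.

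Independently for each line $v$, give $v$ the label $z$ with probability $p_z(v)$, and the label $*$ with the remaining probability. The latter is $0$ for $i\le k$ and at least $p$ for $i>k$. If $v$ gets the label $z$, \emph{mark} it with probability $p/(2p_z(v))$. Let $u_z$ be the indicator of the label $z$, and put
\[
w_z(x)=\Bigl(\psi_z(x)-\frac p{2m}\Bigr)\prod_{i=1}^n\Bigl(p_z(x+L_i)-\frac p2\Bigr)^{-1}=O(1/m),\qquad x\in B(z).
\]
With $s$ from (K) and a small constant $c>0$, we require the following for all $z$.
\begin{enumerate}
\item[(1)] For each row $\rho$ of $z$ and each $z'$, $\bigl|\sum_{v\in\rho,\,\zeta(v)=z'}(u_z(v)-p_z(v))\bigr|\le m^{2/3}$.
\item[(2)] The marked lines with label $z$ are $(p/2,m^{-1/3},s)$-typical in $B(z)$.
\item[(3)] For each line $v$ of $z$, the sum of $w_z(x)$ over those $x\in v\cap B(z)$ whose other $n-1$ lines have label $z$ and are unmarked is within $m^{-1/3}$ of its mean, which is $1+o(1)$.
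\item[(4)] In the array of each exchange $(i,z,z')$, the lines labeled by the partner and the lines labeled $z$ are $2c$-rich.
\end{enumerate}

For each $z$ these are $m^{O(1)}$ conditions. Each fails with probability at most $\exp(-c'm^{1/3})$, for some $c'>0$. For (1)--(3) this is Hoeffding's inequality. For (4), the mean number of good $v'$ for a given $v$ is at least a constant times $|A|$. A line differing from $v$ in $a$ coordinates affects $O(m^{n-1-a})$ choices of $v'$, so McDiarmid's inequality applies.

The conditions can be met everywhere in a measurable way, by the method of conditional probabilities. The lines with a given home form a finite \emph{cell}. Each condition involves $O(1)$ cells, and each cell is involved in at most $N=m^{O(1)}$ conditions. Color the cells measurably with $O(1)$ colors so that no condition involves two cells of the same color. Fix the labels and marks one color at a time. By Markov's inequality, each cell can be fixed so that no conditional probability of failure grows by a factor of more than $2N$. At the end these probabilities are at most $(2N)^{O(1)}\exp(-c'm^{1/3})<1$, so they are $0$.

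Now we carry out the exchanges, in $O(1)$ rounds with disjoint arrays in each round. For $(i,z,z')$ apply Lemma \ref{Arr} to
\[
y=(y_z-u_z)\one_{\{\zeta=z'\}},
\]
where $u_z$ refers to the original labels. This function is supported in $A$, and its row sums are at most $2m^{2/3}$ in absolute value by \eqref{round} and (1). Let $P$ and $N$ be the lines of $A$, not yet relabeled, that carry the partner label and the label $z$ respectively. Earlier rounds have relabeled $O(m^{3/4})$ lines in each row, so $P,N$ are $c$-rich by (4). Give the lines of $P'$ the label $z$ and the lines of $N'$ the partner label.

We claim that the final indicator of the label $z$ has the same row sums as $y_z$. The exchanges $(i,z,z')$ change its row sums by those of $(y_z-u_z)\one_{\{\zeta=z'\}}$. For $i>k$ this accounts for every $z'$. For $i\le k$ the term $z'=z$ is supplied by the exchanges in which $z$ is the partner, since by \eqref{one}
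\[
-\sum_{z''\ne z}(y_{z''}-u_{z''})\one_{\{\zeta=z\}}=(y_z-u_z)\one_{\{\zeta=z\}} .
\]
Summing over $z'$ proves the claim. Only $O(m^{3/4})$ lines in each row have been relabeled, only lines of $z$ carry the label $z$, and no $i$-line with $i\le k$ carries the label $*$.

\subsection{Filling the boxes}
Fix $z$, and let $\cG$ be the set of lines with final label $z$. It is balanced. Indeed, the $i$-lines of a sub-box with at least two free coordinates form a union of rows. So the number of them in $\cG$ is the sum of $f_z$ over the sub-box, which does not depend on $i$.

Let $\cG_1\subseteq\cG$ consist of the unmarked lines that were never relabeled. By (3), each row of $z$ contains at least a constant times $m$ of them. Form an $n$-uniform hypergraph on $\cG_1$ as follows. Among the points $x\in B(z)$ all of whose lines are in $\cG_1$, keep each as an edge with probability $\eta mw_z(x)$, where $\eta>0$ is a small constant.

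The other lines through the points of a given line lie in $n-1$ rows, so the relabeling changes the sums in (3) by $o(1)$. Hence, for some outcome, all degrees are $(1+o(1))\eta m$. Two lines share at most one point. By (N), there is a set of points, no two on a line, whose lines belong to $\cG_1$ and include all but $o(m)$ lines of $\cG_1$ in each row.

Remove these lines from $\cG$. What remains is still balanced. In each row it differs in $o(m)$ lines from the set in (2), so it is $(p/2,o(1),s)$-typical. For large $D$ we can apply (K) to it. Altogether we obtain a set $F_z\subseteq B(z)$ that meets each line labeled $z$ exactly once and meets no other line.

The set $F=\bigcup_{z\in Z}F_z$ is contained in $\Omega$, so it is bounded. It is the union of the finitely many measurable sets $\{z\in Z:z+\gamma\in F_z\}+\gamma$ with $\|\gamma\|\le D$. It meets each line labeled by a point of $Z$ exactly once, and it misses the lines labeled $*$. Therefore $F$ tiles with $L_1,\dots,L_k$ and packs with $L_{k+1},\dots,L_n$. \qed

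\end{document}
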